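\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{\textbf{Remarks}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lo}{L^{2}_{\mathrm{odd}}}
\newcommand{\He}{H^{1}_{\mathrm{even}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Stability and instability of westward modons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35Q86, 35B35, 76B47}
\keywords{Larichev--Reznik modon, Charney--Hasegawa--Mima equation, orbital stability, tilt instability}

\begin{abstract}
The modon of V. D. Larichev and G. M. Reznik (1976) is an explicit dipolar traveling wave of the Charney--Hasegawa--Mima equation. We determine the stability of westward modons of every speed and radius. They are orbitally stable in $L^{2}$, with a linear bound, under all perturbations that keep the odd symmetry. Without this symmetry, they have exactly one growing mode and are nonlinearly unstable. For the stability, we characterize the modon as the maximizer, unique up to translation, of a penalized energy with a constraint on the potential enstrophy of the trapped fluid.
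\end{abstract}

\maketitle

\section{Introduction}

\subsection{Modons}

The Charney--Hasegawa--Mima equation is
\begin{equation*}
\begin{aligned}
\partial_t\zeta+u\cdot\nabla(\zeta-x_2)=0,\quad u&=u[\zeta]=\nabla^{\perp}G\zeta &&\textrm{in}\ \R^{2}\times(0,\infty),\\
\zeta&=\zeta_0 &&\textrm{on}\ \R^{2}\times\{t=0\},
\end{aligned}
\tag{1.1}
\end{equation*}
where $G=(1-\Delta)^{-1}$ and $\nabla^{\perp}=(\partial_2,-\partial_1)$. It governs quasi-geostrophic flows on the $\beta$-plane and drift waves in a magnetized plasma \cite{HM}. The transported quantity $q=\zeta-x_2$ is the potential vorticity. We have scaled $\beta$ and the deformation radius to one, and the $x_1$-axis points west. Linear Rossby waves then have zonal phase speeds in $(0,1]$.

In 1976, Larichev and Reznik \cite{LR} found localized traveling waves $\zeta=\omega_M(x-cte_1)$ for the speeds outside $[0,1]$. They are called \textit{modons}, westward if $c>1$ and eastward if $c<0$. In polar coordinates $(r,\theta)$, the modon of speed $c$ and radius $a>0$ is given by $\omega_M=(1-\Delta)\psi_M$, $\psi_M=x_2\varphi(r)$ and
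\begin{equation*}
\varphi(r)=\left\{
\begin{aligned}
&c+\frac{cp^{2}}{k^{2}}\left(1-\frac{aJ_1(kr)}{rJ_1(ka)}\right), && r\leq a,\\
&\frac{caK_1(pr)}{rK_1(pa)}, && r>a,
\end{aligned}
\right.
\qquad p=\sqrt{1-\frac1c}.
\tag{1.2}
\end{equation*}
Here $J_n$ and $K_n$ are the Bessel and modified Bessel functions. The number $k$ is fixed by the continuity of $\varphi'$:
\begin{equation*}
-\frac{J_2(ka)}{kaJ_1(ka)}=\frac{K_2(pa)}{paK_1(pa)},\qquad j_1<ka<j_2,
\tag{1.3}
\end{equation*}
where $j_n$ is the first positive zero of $J_n$. Throughout the paper we write
\[
B=\{|x|<a\},\qquad b=\frac1c,\qquad \lambda=1+k^{2},\qquad \mu=\lambda-b=k^{2}+p^{2}.
\]
In the moving frame, the stream function is $\Psi=\psi_M-cx_2$ and the velocity is $U=\nabla^{\perp}\Psi$. The potential vorticity $q_M=\omega_M-x_2$ satisfies
\begin{equation*}
q_M=m\Psi,\qquad m=\lambda1_B+b1_{\R^{2}\setminus B}.
\tag{1.4}
\end{equation*}

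Modons serve as models of atmospheric blocking \cite{Mc} and of solitary drift vortices \cite{MH}, and their stability has been disputed since the 1980s. Several proofs of stability were published, e.g., \cite{LS}, \cite{SG}. Nycander \cite{Ny} examined five such proofs and found all of them incorrect. He also argued that westward modons are unstable, in agreement with simulations in which a slightly tilted modon turns away from its path \cite{MKT}. This is known as \textit{the tilt instability}. Swaters \cite{Sw} analyzed the quadratic invariant of the linearized equation and stressed the absence of a variational principle behind it. See \cite{DSB} for a recent numerical study of eastward modons. To our knowledge, neither orbital stability nor instability has been rigorously proved for any modon of (1.1).

Much more is known without the $\beta$-effect. For the Euler equations, the counterpart of (1.2) is the Lamb dipole. After the work \cite{BNL} on vortex pairs, Abe and Choi \cite{AC} proved its orbital stability among odd vorticities which are non-negative in a half plane. The finite mass condition was removed in \cite{ACJ}. Li, Song and Zhou \cite{LSZ} obtained a linear bound and showed that there is no growing mode, even without symmetry; see also \cite{NV}. The sign condition was removed in \cite{ACJQ} for bounded vorticities under a moment condition. Lai, Qin and Zhan \cite{LQZ} extended \cite{AC} to the equation (1.1) without the term $x_2$. In all of these works the vorticity of the dipole has compact support and there are no Rossby waves.

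We denote by $\|\cdot\|$ and $\la\cdot,\cdot\ra$ the norm and the inner product of $L^{2}(\R^{2})$, and by $\dist$ the distance in this norm. Functions are real valued, except when we speak of spectra. The words odd and even refer to the variable $x_2$ unless stated otherwise, and $\Lo$ is the subspace of odd functions. A \textit{weak solution} is a weakly continuous map $\zeta:[0,\infty)\to L^{2}(\R^{2})$ which satisfies (1.1) in the sense of distributions. One exists for every $\zeta_0\in L^{2}$, and it can be taken odd if $\zeta_0$ is odd (Proposition 5.2). We set
\[
\cO_1=\{\omega_M(\cdot+se_1)\mid s\in\R\},\qquad \cO=\{\omega_M(\cdot+y)\mid y\in\R^{2}\}.
\]

\begin{thm}
Let $c>1$ and $a>0$. There exists $C>0$ such that every odd weak solution of (1.1) satisfies
\[
\dist(\zeta(t),\cO_1)\leq C\dist(\zeta_0,\cO_1)\qquad\textrm{for all}\ t\geq0.
\]
\end{thm}

The symmetry cannot be removed. In the moving frame, the linearization of (1.1) at the modon is $\partial_tv=Av$ with
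\begin{equation*}
Av=-U\cdot\nabla v-u[v]\cdot\nabla q_M.
\tag{1.5}
\end{equation*}
We regard $A$ as an operator on $L^{2}(\R^{2})$ with the domain $\{v\in L^{2}\mid U\cdot\nabla v\in L^{2}\}$.

\begin{thm}
Let $c>1$ and $a>0$.

\noindent
(i) The spectrum of $A$ in the open right half plane consists of one point. It is a real and algebraically simple eigenvalue, and its eigenfunction is even.

\noindent
(ii) Let $\Pi$ be the associated spectral projection, and let $v_0\in L^{2}(\R^{2})$ satisfy $\Pi v_0\neq0$. There exist $\varepsilon_0,C>0$ such that, for all sufficiently small $\varepsilon>0$, every weak solution with $\zeta_0=\omega_M+\varepsilon v_0$ satisfies
\[
\dist(\zeta(t),\cO)\geq\varepsilon_0\qquad\textrm{for some}\ t\leq C|\log\varepsilon|.
\]
\end{thm}

\begin{rems}
(i) Theorem 1.1 requires no condition on the sign, the mass, the impulse or the support of $\zeta_0$. It can also be read as stability under arbitrary $L^{2}$-perturbations in a half plane bounded by a zonal wall.

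\noindent
(ii) The condition $\Pi v_0\neq0$ excludes only a closed hyperplane. In particular, $v_0$ can be smooth and compactly supported.

\noindent
(iii) We do not treat eastward modons, nor the shielded modons which correspond to the larger roots of the equation in (1.3).
\end{rems}

\subsection{Vorticity method}

We prove Theorem 1.1 by the strategy of Abe and Choi \cite{AC}, which descends from Arnold \cite{Ar}. One maximizes a conserved penalized energy, proves compactness of maximizing sequences, and identifies the maximizers by lifting the problem to $\R^{4}$.

The functional and the constraints of \cite{AC} are not available for (1.1), since neither the sign nor the $L^{1}$-norm of $\zeta$ is conserved. Moreover, $q_M$ is not a function of $\Psi$ in the whole plane. Our starting point is that in the upper half plane $\R^{2}_{+}$, the relation (1.4) reads
\[
q_M=\lambda\Psi_+-b\Psi_-,\qquad t_{\pm}=\max\{\pm t,0\}.
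\]
This relation is increasing exactly when the modon is westward. The fluid trapped in $B\cap\R^{2}_{+}$ is then recognized by the sign of $q$, which is transported.

For $\omega\in\Lo$, we accordingly decompose $\omega=\omega^{\sharp}+\omega^{\flat}$ with
\[
\omega^{\sharp}=x_2\left(\frac{\omega}{x_2}-1\right)_+,\qquad \omega^{\flat}=x_2\min\left\{\frac{\omega}{x_2},1\right\}.
\]
Thus $\omega^{\sharp}$ is the odd function equal to $(\omega-x_2)_+$ in $\R^{2}_{+}$. We define
\begin{equation*}
\begin{aligned}
&E[\omega]=\la\omega,G\omega\ra,\qquad N[\omega]=\|\omega^{\sharp}\|^{2},\\
&H[\omega]=\|\omega\|^{2}-N[\omega]=\|\omega^{\flat}\|^{2}+2\int_{\R^{2}}x_2\omega^{\sharp}\dd x.
\end{aligned}
\tag{1.6}
\end{equation*}
Here $E$ is the energy and $N$ is the potential enstrophy of the trapped fluid. The functional $H$ takes over the role of the impulse. All three are conserved by odd solutions, and, unlike the impulse, all three are continuous in $L^{2}$. For $c>1$ and $\nu>0$, our problem is
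\begin{equation*}
M_{\nu}=\sup\left\{E_c[\omega]\ \middle|\ \omega\in\Lo,\ N[\omega]\leq\nu\right\},\qquad E_c=E-cH.
\tag{1.7}
\end{equation*}

\begin{thm}
Let $c>1$ and $\nu>\nu_c:=2\pi c^{2}j_1^{2}$. Suppose that $\{\omega_n\}\subset\Lo$ satisfies $\limsup N[\omega_n]\leq\nu$ and $E_c[\omega_n]\to M_{\nu}$. Then there exist $s_n\in\R$ such that a subsequence of $\{\omega_n(\cdot+s_ne_1)\}$ converges in $L^{2}$ to a maximizer of (1.7).
\end{thm}

Every westward modon is obtained in this way.

\begin{thm}
Let $c>1$. The map $a\mapsto N[\omega_M]$ is an increasing bijection from $(0,\infty)$ onto $(\nu_c,\infty)$. For $\nu=N[\omega_M]$, the set of maximizers of (1.7) is $\cO_1$.
\end{thm}

We outline the proofs. The lift of $\omega/x_2$ to $\R^{4}$, used for vortex pairs in \cite{Ya}, \cite{Bu}, \cite{AC}, turns the background $x_2$ into the constant $1$. Hence $N$ and $H$ are invariant under rearrangements in $\R^{4}$, and maximizers are radial there. This shows that each maximizer is a modon of some radius. In contrast to Lamb dipoles, modons of different radii are not related by scaling. We distinguish them by an exact formula for $N[\omega_M]$ in which every factor is monotone in $a$. The same monotonicity is a slope condition in the sense of \cite{GSS} and leads to the linear bound in Theorem 1.1.

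For Theorem 1.2, we adapt the method of Lin \cite{Lin03}, \cite{Lin04a}. It detects a growing mode from the Morse index of a quadratic form involving averages over streamlines. We compute this index for all $c>1$ and $a>0$ by using the invariance of (1.1) under translations in $x_2$. Lin \cite{Lin04b} also deduced nonlinear instability from linear instability for plane Euler flows. We give a separate argument suited to (1.1), which needs no regularity of the eigenfunction.

Section 2 contains the properties of the modons and of $M_{\nu}$. Theorems 1.4 and 1.5 are proved in Sections 3 and 4. Section 5 treats the conservation laws and the second variation, and proves Theorem 1.1. Section 6 is devoted to Theorem 1.2. From now on $c>1$ is fixed.

\section{A maximization problem}

We introduce the lift and show that $N$ increases along the family of modons. We then use the modons as test functions for (1.7).

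\subsection{The lift}

For $\omega\in\Lo$, we call
\[
w(y)=\frac{\omega(y_4,|y'|)}{|y'|},\qquad y=(y',y_4)\in\R^{3}\times\R,
\]
the lift of $\omega$. Since $\|w\|_{L^{2}(\R^{4})}^{2}=2\pi\|\omega\|^{2}$, the lift is an isomorphism from $\Lo$ onto the space of functions in $L^{2}(\R^{4})$ which are radial in $y'$. On odd Schwartz functions it intertwines the two Laplacians, because
\[
\left(\partial_1^{2}+\partial_2^{2}+\frac{2}{x_2}\partial_2\right)\frac{\psi}{x_2}=\frac{\Delta\psi}{x_2}.
\]
By density, the lift of $G\omega$ is $G_4w$, where $G_4=(1-\Delta_{\R^{4}})^{-1}$. Therefore
\begin{equation*}
2\pi E[\omega]=\int_{\R^{4}}w\,G_4w\dd y,\qquad 2\pi N[\omega]=\int_{\R^{4}}(w-1)_+^{2}\dd y.
\tag{2.1}
\end{equation*}
The Dirichlet integrals of $G\omega$ and $G_4w$ also agree up to the factor $2\pi$. We recall that the kernel of $G_4$ is positive, radial and strictly decreasing.

\subsection{Properties of modons}

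We set $\xi=ka$, $\eta=pa$ and $\rho=\eta K_2(\eta)/K_1(\eta)$.

\begin{prop}
For each $a>0$, there is exactly one $k$ satisfying (1.3). It is smooth in $a$, and
\[
\frac{\mathrm{d}\xi}{\mathrm{d}a}>0,\qquad \frac{\mathrm{d}\rho}{\mathrm{d}a}>0,\qquad \frac{\mathrm{d}k}{\mathrm{d}a}<0.
\]
The function (1.2) satisfies $\varphi(a)=c$ and $\varphi'<0$ for $r>0$, and $\varphi(|y|)$ is a $C^{2}$-solution of
\begin{equation*}
-\Delta\varphi+p^{2}\varphi=\mu(\varphi-c)_+\qquad\textrm{in}\ \R^{4}.
\tag{2.2}
\end{equation*}
Moreover, (1.4) holds, and
\begin{equation*}
\omega_M^{\sharp}=\lambda\Psi1_B,\qquad G\omega_M=c\,\omega_M^{\flat}+\lambda^{-1}\omega_M^{\sharp}.
\tag{2.3}
\end{equation*}
\end{prop}

\begin{proof}
The formulas for Bessel functions used in this paper can be found in \cite{Wa}. By $K_n(\eta)=\frac12\int_{\R}e^{-\eta\cosh t+nt}\dd t$ and the Cauchy--Schwarz inequality, $K_n^{2}<K_{n-1}K_{n+1}$. Since $(\eta^{\pm n}K_n)'=-\eta^{\pm n}K_{n\mp1}$,
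\[
\frac{\mathrm{d}\rho}{\mathrm{d}\eta}=\eta\,\frac{K_0K_2-K_1^{2}}{K_1^{2}}>0,\qquad
\frac{\mathrm{d}}{\mathrm{d}\eta}\frac{\rho}{\eta^{2}}=\frac{K_2^{2}-K_1K_3}{\eta K_1^{2}}<0.
\]
We have $\rho\to2$ as $\eta\to0$ and $\rho/\eta\to1$ as $\eta\to\infty$. So the right-hand side $\rho/\eta^{2}$ of (1.3) decreases from $\infty$ to $0$. In terms of the positive zeros $j_{1,n}$ of $J_1$, the left-hand side is
\[
f(\xi):=-\frac{J_2(\xi)}{\xi J_1(\xi)}=\sum_{n\geq1}\frac{2}{\xi^{2}-j_{1,n}^{2}}.
\]
Termwise differentiation gives $f'<0$ and $(\xi^{2}f)'<0$ on $(j_1,j_2)$, and $f$ decreases from $\infty$ to $0$ on this interval. Hence (1.3) defines a smooth function $\xi(\eta)$ with $\xi'>0$. It follows that $p^{2}/k^{2}=\rho/(\xi^{2}f(\xi))$ has a positive derivative, and so $\mathrm{d}k/\mathrm{d}a<0$.

Differentiating (1.2), we get
\[
\varphi'(r)=\frac{cp^{2}aJ_2(kr)}{krJ_1(ka)}\quad(r<a),\qquad \varphi'(r)=-\frac{cpaK_2(pr)}{rK_1(pa)}\quad(r>a).
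\]
Both expressions are negative, and by (1.3) both equal $-c\rho/a$ at $r=a$. In $\R^{4}$, the functions $J_1(kr)/r$ and $K_1(pr)/r$ solve $-\Delta g=k^{2}g$ and $-\Delta g=-p^{2}g$, respectively. This gives (2.2), and $\varphi\in C^{2}$ since the right-hand side of (2.2) is continuous. The lift of $\omega_M$ is thus $w=b\varphi+\mu(\varphi-c)_+$. So $w-1=\lambda(\varphi-c)>0$ for $r<a$, and $w-1=b(\varphi-c)<0$ for $r>a$. This yields (1.4) and (2.3).
\end{proof}

The function $(a,x)\mapsto\omega_M(x)$ is continuous, and it is smooth up to the boundary on each side of $\{|x|=a\}$, with exponentially decaying derivatives. In particular, $\omega_M$ is Lipschitz and belongs to $H^{1}$, and $a\mapsto\omega_M$ is differentiable in $L^{2}$. The same holds for $\omega_M^{\sharp}$ and $\omega_M^{\flat}$.

\begin{lem}
We have
\begin{equation*}
N[\omega_M]=\pi c^{2}\left(1+\frac1{k^{2}}\right)^{2}\left(\frac12\xi^{2}\rho^{2}+3\eta^{2}\rho+\frac34\eta^{4}\right).
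\tag{2.4}
\end{equation*}
The function $a\mapsto N[\omega_M]$ has a positive derivative and maps $(0,\infty)$ onto $(\nu_c,\infty)$.
\end{lem}

\begin{proof}
The function $W=\varphi-c$ satisfies
\[
-(r^{3}W')'=r^{3}(k^{2}W-cp^{2})\quad\textrm{in}\ (0,a),\qquad W(a)=0,\quad aW'(a)=-c\rho.
\]
Let $I_n=\int_0^{a}W^{n}r^{3}\dd r$. We multiply the equation by $1$ and by $rW'+W$, and integrate by parts. The results are
\[
k^{2}I_1=ca^{2}\left(\rho+\frac{\eta^{2}}{4}\right),\qquad k^{2}I_2-3cp^{2}I_1=\frac12c^{2}a^{2}\rho^{2}.
\]
Since $N[\omega_M]=\pi\lambda^{2}I_2$ by (2.3), we obtain (2.4). By Proposition 2.1, both brackets in (2.4) have positive derivatives in $a$. As $a\to0$, we have $\eta\to0$, $\rho\to2$, $\xi\to j_1$ and $k\to\infty$, so that $N[\omega_M]\to\nu_c$. As $a\to\infty$, the term $\eta^{4}$ diverges.
\end{proof}

\subsection{Properties of $M_{\nu}$}

The functionals $N$ and $H$ are non-negative and of class $C^{1}$ on $\Lo$, with the Lipschitz gradients $2\omega^{\sharp}$ and $2\omega^{\flat}$. For fixed $x$, the values $\omega^{\sharp}(x)$ and $\omega^{\flat}(x)$ are non-decreasing functions of $\omega(x)$. Hence $N$ and $H$ are convex and weakly lower semicontinuous. They are also additive on functions supported in disjoint sets. Since $E[\omega]\leq\|\omega\|^{2}$,
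\begin{equation*}
E_c[\omega]\leq N[\omega]-(c-1)H[\omega].
\tag{2.5}
\end{equation*}
For $\psi=G\omega$, we write $E[\omega]=2\la\omega,\psi\ra-\|\nabla\psi\|^{2}-\|\psi\|^{2}$ and complete the square in $\omega^{\flat}$. This gives
\begin{equation*}
E_c[\omega]=2\int_{\R^{2}}\omega^{\sharp}(\psi-cx_2)\dd x-c\|\omega^{\flat}-b\psi\|^{2}-\|\nabla\psi\|^{2}-p^{2}\|\psi\|^{2}.
\tag{2.6}
\end{equation*}

\begin{lem}
Let $\nu>\nu_c$. Then $0<M_{\nu}\leq\nu$. For $\omega\in\Lo$ with $N[\omega]\leq\nu$,
\begin{equation*}
E_c[\omega]\leq\frac{M_{\nu}}{\nu}N[\omega],
\tag{2.7}
\end{equation*}
and the inequality is strict if $\omega\neq0$ and $N[\omega]<\nu$.
\end{lem}

\begin{proof}
The bound $M_{\nu}\leq\nu$ follows from (2.5). By Lemma 2.2, we can choose $a$ with $N[\omega_M]=\nu$. The Pohozaev identity for (2.2), written on $\R^{2}$, is
\[
\|\nabla\psi_M\|^{2}+2p^{2}\|\psi_M\|^{2}=2\mu\|\Psi1_B\|^{2}.
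\]
By (2.3), $\omega_M^{\flat}-b\psi_M=-b\Psi1_B$. Substituting these into (2.6), we find
\[
M_{\nu}\geq E_c[\omega_M]=b\|\Psi1_B\|^{2}+p^{2}\|\psi_M\|^{2}>0.
\]

The inequality (2.7) is trivial if $\omega=0$ or $N[\omega]=\nu$. If $\omega\neq0$ and $N[\omega]=0$, then $E_c[\omega]<0$ by (2.5). If $0<N[\omega]<\nu$, we set $\omega_s(x)=s\omega(x/s)$ with $s^{4}=\nu/N[\omega]>1$. Then $N[\omega_s]=\nu$, $H[\omega_s]=s^{4}H[\omega]$ and
\[
E[\omega_s]=s^{4}\la\omega,(1-s^{-2}\Delta)^{-1}\omega\ra>s^{4}E[\omega].
\]
Hence $M_{\nu}\geq E_c[\omega_s]>s^{4}E_c[\omega]$.
\end{proof}

\section{Concentrated compactness}

We argue in the spirit of Lions \cite{Lions}. The identity (2.6) prevents vanishing, and the strict inequality in Lemma 2.3 prevents dichotomy.

\begin{proof}[Proof of Theorem 1.4]
By (2.5), $H[\omega_n]$ is bounded, and so is $\|\omega_n\|$. Since $N[\kappa\omega]\leq\kappa^{2}N[\omega]$ for $0<\kappa\leq1$, we may multiply $\omega_n$ by constants tending to one and assume that $N[\omega_n]\leq\nu$.

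\medskip
\noindent
\textit{Step 1. A non-trivial weak limit.}
The functions $\psi_n=G\omega_n$ are bounded in $H^{2}$, hence in $C^{1/2}(\R^{2})$, and they vanish for $x_2=0$. Let $\Omega_n=\{x\in\R^{2}_{+}\mid\psi_n>cx_2\}$. By (2.6),
\[
E_c[\omega_n]\leq4\int_{\Omega_n}\omega_n^{\sharp}\psi_n\dd x\leq4\nu^{1/2}\|\psi_n\|_{L^{2}(\Omega_n)}.
\]
In particular, $\Omega_n\neq\emptyset$ for large $n$. The numbers $\delta_n=\sup_{\Omega_n}\psi_n$ are bounded, and $\Omega_n\subset\{0<x_2<\delta_n\}$. The Poincar\'e inequality in this strip gives $\|\psi_n\|_{L^{2}(\Omega_n)}\leq\delta_n\|\partial_2\psi_n\|$. Since $M_{\nu}>0$, it follows that $\liminf\delta_n>0$.

We choose a point of $\Omega_n$ at which $\psi_n\geq\delta_n/2$, and translate in $x_1$ so that this point lies on the $x_2$-axis. These points form a bounded sequence. Along a subsequence, $\omega_n\rightharpoonup\omega$ in $L^{2}$ and $\psi_n\to G\omega$ locally uniformly. Hence $\omega\neq0$, and $N[\omega]\leq\nu$.

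\medskip
\noindent
\textit{Step 2. The limit is a maximizer.}
For $R>0$, we write $g'=g1_{\{|x|<R\}}$ and $g''=g-g'$. The operator $g\mapsto Gg'$ is compact on $L^{2}$, so $G\omega_n'\to G\omega'$ strongly. Therefore
\begin{equation*}
E_c[\omega_n]=e_R-cH[\omega_n']+E_c[\omega_n'']+o(1),\qquad e_R=E[\omega']+2\la G\omega',\omega''\ra,
\tag{3.1}
\end{equation*}
as $n\to\infty$. Note that $e_R\to E[\omega]$ as $R\to\infty$. We apply (2.7) to $\omega_n''$ and use $N[\omega_n'']\leq\nu-N[\omega_n']$. By lower semicontinuity,
\[
M_{\nu}\leq e_R-cH[\omega']+\frac{M_{\nu}}{\nu}\left(\nu-N[\omega']\right).
\]
Letting $R\to\infty$, we get $E_c[\omega]\geq M_{\nu}N[\omega]/\nu$. Since $\omega\neq0$, Lemma 2.3 forces $N[\omega]=\nu$ and $E_c[\omega]=M_{\nu}$.

\medskip
\noindent
\textit{Step 3. Strong convergence.}
We now apply (2.5) to $\omega_n''$ in (3.1). This gives
\[
E_c[\omega_n]\leq e_R-H[\omega_n']+\nu-N[\omega_n']-(c-1)H[\omega_n]+o(1).
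\]
Letting $n\to\infty$ and then $R\to\infty$, we obtain
\[
(c-1)\limsup_{n\to\infty}H[\omega_n]\leq E[\omega]-H[\omega]-M_{\nu}=(c-1)H[\omega].
\]
Since also $N[\omega_n]\leq N[\omega]$, we have $\limsup\|\omega_n\|\leq\|\omega\|$. Thus $\omega_n\to\omega$ in $L^{2}$.
\end{proof}

\section{Uniqueness of the modon}

In this section $\nu>\nu_c$, $\omega$ is a maximizer of (1.7), and $w$ is its lift. By Lemma 2.3, $N[\omega]=\nu$. We show that $w$ is radial and then solve the Euler--Lagrange equation. Since we only need the symmetry of maximizers, a rearrangement inequality can replace the moving planes used in \cite{Bu}, \cite{AC}.

\begin{prop}
After a translation of $\omega$ in $x_1$, the function $w$ is non-negative, radial and non-increasing.
\end{prop}

\begin{proof}
Let $\omega^{\pm}\in\Lo$ have the lifts $w_{\pm}$. Then $N[\omega]=N[\omega^{+}]$ and $H[\omega]=H[\omega^{+}]+\|\omega^{-}\|^{2}$. The positivity of the kernel of $G_4$ gives $E[\omega]\leq E[\omega^{+}]+\|\omega^{-}\|^{2}$. So $E_c[\omega]\leq E_c[\omega^{+}]-(c-1)\|\omega^{-}\|^{2}$, and $w\geq0$ by maximality.

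The symmetric decreasing rearrangement $w^{*}$ of $w$ in $\R^{4}$ is the lift of some $\omega^{*}\in\Lo$. By (2.1), $\omega^{*}$ and $\omega$ have the same values of $N$ and $H$. Since the kernel of $G_4$ is strictly decreasing, the Riesz inequality and Lieb's description of its equality case \cite[Theorems 3.7 and 3.9]{LL} give $E[\omega]<E[\omega^{*}]$ unless $w$ is a translate of $w^{*}$. Hence $w=w^{*}(\cdot-y_0)$. The center $y_0$ is unique, and $w$ is invariant under rotations of $y'$. So $y_0$ lies on the $y_4$-axis.
\end{proof}

\begin{proof}[Proof of Theorem 1.5]
The first assertion is contained in Lemma 2.2. Let $\omega$ be a maximizer, translated as in Proposition 4.1. Since $\omega^{\sharp}\neq0$, there is a Lagrange multiplier $\tau\in\R$ with
\[
G\omega-c\,\omega^{\flat}=\tau\omega^{\sharp}.
\]
For $0<\varepsilon<1$, we have $N[\omega-\varepsilon\omega^{\sharp}]=(1-\varepsilon)^{2}\nu$. By (2.7),
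\[
M_{\nu}-2\varepsilon\tau\nu+o(\varepsilon)=E_c[\omega-\varepsilon\omega^{\sharp}]\leq(1-\varepsilon)^{2}M_{\nu},
\]
so that $\tau\geq M_{\nu}/\nu>0$.

The function $\phi=G_4w$ satisfies $\phi=c\min\{w,1\}+\tau(w-1)_+$. It is therefore non-negative, radial and non-increasing. Solving this relation for $w$, we find
\[
-\Delta\phi+p^{2}\phi=\tilde\mu(\phi-c)_+\quad\textrm{in}\ \R^{4},\qquad\tilde\mu=\tau^{-1}-b.
\]
By elliptic regularity, $\phi\in C^{2}$. Testing the equation with $\phi$ shows that $\tilde\mu>p^{2}$, and we write $\tilde\mu=\tilde k^{2}+p^{2}$ with $\tilde k>0$. The set $\{\phi>c\}=\{w>1\}$ is a ball of some radius $\tilde a\in(0,\infty)$. Since $\phi$ is bounded and square integrable,
\[
\phi=\frac{c\tilde\mu}{\tilde k^{2}}+\alpha\frac{J_1(\tilde kr)}{r}\quad(r\leq\tilde a),\qquad
\phi=\frac{c\tilde aK_1(pr)}{rK_1(p\tilde a)}\quad(r\geq\tilde a),
\]
where $\alpha J_1(\tilde k\tilde a)=-c\tilde ap^{2}/\tilde k^{2}<0$. The derivative $\phi'=-\alpha\tilde kJ_2(\tilde kr)/r$ is non-positive on $(0,\tilde a]$, and it is negative at $\tilde a$ by the exterior formula. Hence $\alpha>0$ and $\tilde k\tilde a<j_2$. Then $J_1(\tilde k\tilde a)<0$, and so $\tilde k\tilde a>j_1$. The continuity of $\phi'$ is the equation in (1.3).

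Thus $\omega$ is the modon of speed $c$ and radius $\tilde a$. Since $N[\omega]=\nu=N[\omega_M]$, Lemma 2.2 gives $\tilde a=a$. We have shown that every maximizer belongs to $\cO_1$. A maximizer exists by Theorem 1.4, and (1.7) is invariant under translations in $x_1$. So every element of $\cO_1$ is a maximizer.
\end{proof}

\section{Orbital stability}

We first show that all odd weak solutions conserve $E$, $N$ and $H$. Together with Theorems 1.4 and 1.5, this already gives orbital stability. We then obtain the linear bound from the second variation. From now on $a>0$ is fixed and $\nu=N[\omega_M]$.

\subsection{Weak solutions}

\begin{lem}
Let $V$ be the sum of a constant vector and a divergence-free field in $L^{\infty}(0,T;H^{1}(\R^{2}))$, and let $g\in L^{\infty}(0,T;L^{2})$. If a weakly continuous map $f:[0,T]\to L^{2}$ solves $\partial_tf+\dv(Vf)=g$ in the sense of distributions, then
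\[
\|f(t)\|^{2}=\|f(0)\|^{2}+2\int_0^{t}\la g,f\ra\dd s,\qquad0\leq t\leq T.
\]
\end{lem}

\begin{proof}
We mollify in $x$ with a radial kernel. By the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL},
\[
\partial_tf_{\varepsilon}+V\cdot\nabla f_{\varepsilon}=g_{\varepsilon}+r_{\varepsilon},\qquad r_{\varepsilon}\to0\quad\textrm{in}\ L^{1}(0,T;L^{1}_{\mathrm{loc}}).
\]
Let $h_R(s)=s^{2}$ for $|s|\leq R$, and $h_R(s)=2R|s|-R^{2}$ otherwise. We multiply the equation by $h_R'(f_{\varepsilon})$ and by a cut-off function in $x$, integrate, and let $\varepsilon\to0$. Since $h_R(f)\leq\min\{f^{2},2R|f|\}$, the flux $Vh_R(f)$ is integrable, and the cut-off can be removed. Finally we let $R\to\infty$.
\end{proof}

\begin{prop}
For each $\zeta_0\in L^{2}(\R^{2})$ there exists a weak solution of (1.1), which is odd if $\zeta_0$ is odd. Every weak solution conserves $\|\zeta\|$ and $E[\zeta]$. Every odd weak solution also conserves $N[\zeta]$ and $H[\zeta]$.
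\end{prop}

\begin{proof}
The equation reads $\partial_t\zeta+\dv(u\zeta)=-\partial_1G\zeta$, and $\partial_1G$ is skew-adjoint. We project the equation and the data onto the frequencies in the disk of radius $n$. This gives an ordinary differential equation in $L^{2}$ which preserves the norm and the odd symmetry. By the Arzel\`a--Ascoli theorem, a subsequence of the solutions converges weakly in $L^{2}$ for every $t$. The velocities then converge strongly in $L^{2}_{\mathrm{loc}}$, and the limit is a weak solution.

Let $\zeta$ be any weak solution. Its norm is conserved by Lemma 5.1. For $\psi=G\zeta$, mollification gives
\[
E[\zeta_{\varepsilon}(t)]-E[\zeta_{\varepsilon}(0)]=2\int_0^{t}\int_{\R^{2}}\zeta u\cdot\nabla(\psi_{\varepsilon})_{\varepsilon}\dd x\dd s.
\]
The right-hand side tends to zero, because $u$ and $\nabla\psi$ are bounded in $L^{4}$ and $u\cdot\nabla\psi=0$.

Suppose that $\zeta$ is odd. By the commutator lemma, $q_{\varepsilon}=\zeta_{\varepsilon}-x_2$ satisfies $\partial_tq_{\varepsilon}+u\cdot\nabla q_{\varepsilon}\to0$ in $L^{1}(0,T;L^{1}_{\mathrm{loc}})$. We repeat the proof of Lemma 5.1 with $h_R((q_{\varepsilon})_+)$, integrating over $\R^{2}_{+}$. There is no boundary term, since the trace of $u_2$ on $\{x_2=0\}$ vanishes. The cut-off can be removed, since $q_+\leq|\zeta|$ in $\R^{2}_{+}$. Hence $N[\zeta]=2\int_{\R^{2}_{+}}q_+^{2}\dd x$ is conserved, and so is $H[\zeta]$.
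\end{proof}

\subsection{The second variation}

We consider the Schr\"odinger operator and the quadratic form
\[
L=1-\Delta-m=-\Delta+p^{2}-\mu1_B,\qquad \ell(g)=\|\nabla g\|^{2}+p^{2}\|g\|^{2}-\mu\|g1_B\|^{2}.
\]
The essential spectrum of $L$ is $[p^{2},\infty)$. We have $-\Delta\psi_M+p^{2}\psi_M=\mu\Psi1_B$, and $\Psi=0$ on $\partial B$. Differentiation gives
\begin{equation*}
L\partial_1\psi_M=0,\qquad L\partial_2\psi_M=-\mu c1_B.
\tag{5.1}
\end{equation*}
Note that $\partial_1\psi_M=\frac12r\varphi'(r)\sin2\theta$. On the functions $g(r)\cos n\theta$ and $g(r)\sin n\theta$, the operator $L$ acts as
\[
L_n=-\partial_r^{2}-\frac1r\partial_r+\frac{n^{2}}{r^{2}}+p^{2}-\mu1_{(0,a)}.
\]
See \cite{Sw} for an earlier study of a related spectral problem.

\begin{lem}
Each of $L_0$ and $L_1$ has exactly one negative eigenvalue and a trivial kernel. The operator $L_2$ is non-negative, and its kernel is spanned by $r\varphi'$. For $n\geq3$, $L_n$ is positive.
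\end{lem}

\begin{proof}
Let $g_n$ be the $C^{1}$-solution of $L_ng_n=0$ which equals $J_n(kr)$ for $r\leq a$. By Sturm's oscillation theorem \cite[Section 14]{We}, the number of negative eigenvalues of $L_n$ is the number of zeros of $g_n$ in $(0,\infty)$. The kernel is spanned by $g_n$ if $g_n$ is a multiple of $K_n(pr)$ for $r>a$, and is trivial otherwise. By (5.1), $g_2$ is a multiple of $r\varphi'$, which has no zero. This proves the assertion for $n=2$, and the case $n\geq3$ follows from $L_n=L_2+(n^{2}-4)/r^{2}$.

Let $n=0$ or $1$. Then $J_n$ has exactly one zero in $(0,\xi]$, and $J_n(\xi)<0$. This follows from the interlacing of zeros and from $J_0(z)=2J_1(z)/z-J_2(z)<0$ on $[j_1,j_2]$. We claim that
\begin{equation*}
\frac{\xi J_n'(\xi)}{J_n(\xi)}>\frac{\eta K_n'(\eta)}{K_n(\eta)}.
\tag{5.2}
\end{equation*}
For $n=1$, the left-hand side is $1-\xi J_2(\xi)/J_1(\xi)>0$ and the right-hand side is negative. For $n=0$, (1.3) gives
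\[
\frac{J_0(\xi)}{\xi J_1(\xi)}=\frac2{\xi^{2}}+\frac{K_2(\eta)}{\eta K_1(\eta)}>\frac{K_0(\eta)}{\eta K_1(\eta)}>0,
\]
and (5.2) follows from $J_0'=-J_1$ and $K_0'=-K_1$.

For $r\geq a$, the Wronskian $rK_n(pr)^{2}\,(g_n/K_n(pr))'$ is constant. By (5.2), the quotient $|g_n|/K_n(pr)$ is therefore strictly increasing. So $g_n$ has no further zero, and it is not a multiple of $K_n(pr)$.
\end{proof}

We will use the following elementary fact twice.

\begin{lem}
Let $Q$ be a quadratic form which is non-negative on a subspace of codimension one, and let $Q(v_*)<0$. If $Q(v,v_*)=0$, then $Q(v)\geq0$, and equality holds only if $Q(v,\cdot)=0$.
\end{lem}

\begin{proof}
If $Q(v)<0$, the form is negative definite on the plane spanned by $v$ and $v_*$, which is impossible. So $Q\geq0$ on the $Q$-orthogonal complement of $v_*$. If $Q(v)=0$, the Cauchy--Schwarz inequality shows that $v$ is $Q$-orthogonal to this complement, as well as to $v_*$.
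\end{proof}

For $v\in L^{2}(\R^{2})$, we set $\cL v=v/m-Gv$ and $Q(v)=\la\cL v,v\ra$. Expanding the square, we see that
\begin{equation*}
Q(v)=\ell(\chi)+\|m^{-1/2}(v-m\chi)\|^{2},\qquad\chi=Gv.
\tag{5.3}
\end{equation*}

\begin{prop}
There exists $\kappa>0$ such that $Q(v)\geq\kappa\|v\|^{2}$ for all $v\in\Lo$ with $\la v,\omega_M^{\sharp}\ra=\la v,\partial_1\omega_M\ra=0$.
\end{prop}

\begin{proof}
Odd functions contain only the modes $\sin n\theta$, $n\geq1$. By Lemma 5.3 and (5.3), $Q$ is non-negative on a subspace of codimension one in $\Lo$. If $v\in\Lo$ and $\cL v=0$, then $LGv=0$, and $v$ is a multiple of $\partial_1\omega_M$.

Let $v_*=\partial_a\omega_M$. Then $\partial_a\omega_M^{\sharp}=v_*1_B$ and $\partial_a\omega_M^{\flat}=v_*1_{\R^{2}\setminus B}$. Differentiating the second identity in (2.3), we get
\[
\cL v_*=\frac{1}{\lambda^{2}}\frac{\mathrm{d}\lambda}{\mathrm{d}a}\,\omega_M^{\sharp},\qquad
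Q(v_*)=\frac{1}{2\lambda^{2}}\frac{\mathrm{d}\lambda}{\mathrm{d}a}\,\frac{\mathrm{d}}{\mathrm{d}a}N[\omega_M]<0,
\]
by Proposition 2.1 and Lemma 2.2. Lemma 5.4 now shows that $Q(v)>0$ for all $v\neq0$ satisfying the two orthogonality conditions.

The operators $1_BG$ and $G1_B$ are compact. Hence $\cL$ differs by a compact operator from
\[
\lambda^{-1}1_B+1_{\R^{2}\setminus B}(c-G)1_{\R^{2}\setminus B}\geq\min\{\lambda^{-1},c-1\}>0.
\]
Suppose that unit vectors $v_n$ satisfy the two conditions, $Q(v_n)\to0$ and $v_n\rightharpoonup v$. Then $Q(v)\leq0$, so $v=0$. The compact part of $Q(v_n)$ then tends to zero, which contradicts the last inequality.
\end{proof}

\subsection{A linear bound}

We define on $\Lo$
\[
\Lambda=\lambda^{-1}N+cH-E,\qquad \Theta[\omega]=|\Lambda[\omega]-\Lambda[\omega_M]|+|N[\omega]-\nu|^{2}.
\]
The gradient of $\Lambda$ is Lipschitz, and it vanishes on $\cO_1$ by (2.3). Hence
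\begin{equation*}
\Theta[\omega]\leq C\dist(\omega,\cO_1)^{2}\qquad\textrm{if}\ \dist(\omega,\cO_1)\leq1.
\tag{5.4}
\end{equation*}
The converse needs some care, because $\Lambda$ is not of class $C^{2}$.

\begin{prop}
There exist $\delta,C>0$ such that $\dist(\omega,\cO_1)^{2}\leq C\Theta[\omega]$ for all $\omega\in\Lo$ with $\Theta[\omega]\leq\delta$.
\end{prop}

\begin{proof}
Otherwise there exist $\omega_n\in\Lo$ with $\varepsilon_n=\dist(\omega_n,\cO_1)>0$, $\Theta[\omega_n]\to0$ and $\Theta[\omega_n]=o(\varepsilon_n^{2})$. By Theorems 1.4 and 1.5, $\varepsilon_n\to0$. For large $n$ the distance is attained, and after a translation,
\[
\omega_n=\omega_M+\varepsilon_nv_n,\qquad\|v_n\|=1,\qquad\la v_n,\partial_1\omega_M\ra=0.
\]
Since $N[\omega_n]-\nu=o(\varepsilon_n)$, we also have $\la v_n,\omega_M^{\sharp}\ra\to0$. We decompose
\[
v_n=f_n+g_n,\qquad g_n=v_n1_{\Sigma_n},\qquad\Sigma_n=\{x\notin B\mid\omega_n(x)/x_2>1\}.
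\]

We claim that $g_n\to0$ in $H^{-1}$. On $\Sigma_n$ we have $\varepsilon_n|v_n|\geq|q_M|=b|\Psi|$. So for each $s>0$, the measure of $\Sigma_n\cap\{|\Psi|>s\}$ tends to zero. Since $\Psi=x_2(\varphi-c)$ and $\varphi$ is strictly decreasing, the measure of $\{|\Psi|\leq s\}\cap I$ tends to zero as $s\to0$, uniformly over unit squares $I$. Hence $\alpha_n=\sup_I|\Sigma_n\cap I|\to0$. Summing over a tiling by unit squares, we obtain
\[
\int_{\Sigma_n}h^{2}\dd x\leq\alpha_n^{1/2}\sum_I\|h\|_{L^{4}(I)}^{2}\leq C\alpha_n^{1/2}\|h\|_{H^{1}}^{2},\qquad h\in H^{1}.
\]
The claim follows by duality. As a consequence, $g_n\rightharpoonup0$ in $L^{2}$ and $E[v_n]=E[f_n]+o(1)$.

For fixed $x$, the integrand of $\lambda^{-1}N+cH$ is a $C^{1}$-function of the value $\omega(x)$. Its second derivative is $2/\lambda$ where $\omega/x_2>1$, and $2c>2/\lambda$ where $\omega/x_2<1$. Its first order Taylor remainder between $\omega_M(x)$ and $\omega_n(x)$ is thus at least $\varepsilon_n^{2}v_n^{2}/\lambda$ everywhere, and it equals $c\varepsilon_n^{2}v_n^{2}$ outside $B\cup\Sigma_n$. Since $\omega_M$ is a critical point of $\Lambda$,
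\[
o(1)=\frac{\Lambda[\omega_n]-\Lambda[\omega_M]}{\varepsilon_n^{2}}
\geq\int_{\R^{2}}\frac{f_n^{2}}{m}\dd x+\frac{\|g_n\|^{2}}{\lambda}-E[v_n]
=Q(f_n)+\frac{\|g_n\|^{2}}{\lambda}+o(1).
\]
The functions $f_n$ satisfy the two conditions of Proposition 5.5 up to $o(1)$. Hence $Q(f_n)\geq\kappa\|f_n\|^{2}-o(1)$. It follows that $f_n\to0$ and $g_n\to0$ in $L^{2}$, contrary to $\|v_n\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Let $d=\dist(\zeta_0,\cO_1)$. By Proposition 5.2, $\Theta[\zeta(t)]=\Theta[\zeta_0]$. If $d$ is below a fixed small number $d_0>0$, the assertion follows from (5.4) and Proposition 5.6. If $d\geq d_0$, then
\[
\dist(\zeta(t),\cO_1)\leq\|\zeta_0\|+\|\omega_M\|\leq d+2\|\omega_M\|\leq\left(1+2\|\omega_M\|/d_0\right)d. \qedhere
\]
\end{proof}

\section{Tilt instability}

We turn to Theorem 1.2. On even functions, the form $\ell$ has two negative directions and one null direction. We show that only the negative direction $\cos\theta$, which corresponds to a tilt, survives the averaging over streamlines. A degree argument then produces a growing mode.

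\subsection{Averages over streamlines}

The field $U$ is divergence-free, bounded and of class $C^{1}$, with a bounded gradient. Let $X_t$ be its flow. The operator $D=U\cdot\nabla$, with the same domain as $A$, is the skew-adjoint generator of the unitary group $g\mapsto g\circ X_t$. We denote by $P$ the orthogonal projection onto $\ker D$.

Since $\Psi=0$ on $\partial B$, the disk $B$ is invariant under $X_t$. So $1_B\in\ker D$, and multiplication by $1_B$, or by a power of $m$, commutes with $D$ and $P$. The operator $D$ commutes with the reflection in $x_2$ and anticommutes with the reflection in $x_1$. Hence $P$ commutes with both. Since $\nabla q_M=m\nabla\Psi$, (1.5) can be written as
\begin{equation*}
Av=-Dv+mDGv=-D(m\cL v).
\tag{6.1}
\end{equation*}

\begin{lem}
If $g\in L^{2}(\R^{2})$ is odd in $x_1$, then $Pg=0$.
\end{lem}

\begin{proof}
By density, we may assume that $g$ is continuous and compactly supported. By the ergodic theorems of von Neumann and Birkhoff,
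\[
Pg(x)=\lim_{T\to\infty}\frac1T\int_0^{T}g(X_t(x))\dd t\qquad\textrm{for a.e.}\ x.
\]
For $\varepsilon>0$, the set $\{|Pg|>\varepsilon\}$ is invariant and has finite measure. By Poincar\'e's theorem, almost all of its points are recurrent. By the Poincar\'e--Bendixson theory, a recurrent point of a plane flow is stationary or periodic.

Since $U_2=-x_1x_2\varphi'(r)/r$, the stationary points lie on the axes, a null set. A periodic orbit does not meet the invariant line $x_2=0$. At a point $x$ where $x_2$ is maximal on the orbit, we have $U_2=0$, and hence $x_1=0$. Then $X_{-t}(x)$ is the reflection of $X_t(x)$ in $x_1$, so the average of $g$ over the orbit vanishes. Thus $\{|Pg|>\varepsilon\}$ is a null set.
\end{proof}

Let $\He$ be the space of even functions in $H^{1}(\R^{2})$. We define
\[
\ell_P(g)=\ell(g)+\|m^{1/2}Pg\|^{2}.
\]

\begin{prop}
The form $\ell_P$ takes a negative value on $\He$. There is a subspace of codimension one in $\He$ on which $\ell_P(g)>0$ for $g\neq0$.
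\end{prop}

\begin{proof}
The splitting of $\He$ by the parity in $x_1$ is orthogonal for $\ell_P$. The functions which are odd in $x_1$ contain the modes $\cos n\theta$ with $n$ odd. On them, $\ell_P=\ell$ by Lemma 6.1. By Lemma 5.3, this form has one negative direction and is positive on its orthogonal complement.

It remains to prove that $\ell_P(g)>0$ if $g\neq0$ is even in both variables. Such a function contains the modes $\cos n\theta$ with $n$ even. Let $g_0$ be its angular mean. Since $1_B\in\ker D$,
\begin{equation*}
\ell_P(g)\geq\ell(g)+\lambda\|1_BPg\|^{2}\geq\ell(g-g_0)+\ell(g_0)+\frac{\lambda}{|B|}\left(\int_Bg_0\dd x\right)^{2}.
\tag{6.2}
\end{equation*}
Let $\chi_*$ be the angular mean of $\partial_2\psi_M$. By (5.1) and $\int_B\partial_2\Psi\dd x=0$,
\[
L\chi_*=-\mu c1_B,\qquad\int_B\chi_*\dd x=c|B|,\qquad\ell(\chi_*)=-\mu c^{2}|B|.
\]
We write $g_0=s\chi_*+h$ with $\int_Bh\dd x=0$. Then $\ell(h,\chi_*)=0$. By Lemmas 5.3 and 5.4, applied to radial functions, $\ell(h)>0$ unless $h=0$. Since $\lambda-\mu=1/c$, (6.2) becomes
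\begin{equation*}
\ell_P(g)\geq\ell(g-g_0)+\ell(h)+c|B|s^{2}.
\tag{6.3}
\end{equation*}
All three terms are non-negative. If $\ell_P(g)=0$, Lemma 5.3 gives $g=\alpha r\varphi'(r)\cos2\theta$ for some $\alpha\in\R$. Then $\ell(g)=0$, and so $Pg=0$.

The function $\Psi$ is positive in $B_+=B\cap\R^{2}_{+}$ and vanishes on $\partial B_+$. Its maximum points in $B_+$ lie on $\{x_1=0\}$, because $\partial_1\Psi\neq0$ elsewhere. For small $\varepsilon>0$, the non-empty open set $\Sigma=\{x\in B_+\mid\Psi(x)>\max_{B_+}\Psi-\varepsilon\}$ is therefore contained in $\{\cos2\theta<0\}$. It is invariant under $X_t$, so $\int_{\Sigma}g\dd x=\la Pg,1_{\Sigma}\ra=0$. This forces $\alpha=0$.
\end{proof}

\subsection{A growing mode}

\begin{prop}
There exist $\sigma>0$ and an even function $v\neq0$ in the domain of $A$ such that $Av=\sigma v$.
\end{prop}

\begin{proof}
Let $R_{\sigma}=1-\sigma(\sigma+D)^{-1}$ for $0<\sigma<\infty$, and let $R_0=1-P$ and $R_{\infty}=0$. These operators preserve real even functions and commute with $1_B$. By the spectral theorem, $\|R_{\sigma}\|\leq1$ on $L^{2}$, and $R_{\sigma}$ is strongly continuous in $\sigma\in[0,\infty]$. In particular, the norm of $bGR_{\sigma}$ on $\He$ is at most $b<1$. We define on $\He$
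\[
S_{\sigma}=\mu(1-bGR_{\sigma})^{-1}GR_{\sigma}1_B.
\]
The map $1_B:H^{1}\to L^{2}$ is compact. The remaining factors are uniformly bounded and strongly continuous in $\sigma$, by the Neumann series. Hence $S_{\sigma}$ is compact, and it is continuous in the operator norm on $[0,\infty]$. Clearly $S_{\infty}=0$.

We equip $\He$ with the equivalent inner product
\[
[f,g]=\la\nabla f,\nabla g\ra+\la f,g\ra-b\la(1-P)f,g\ra.
\]
Then $[S_0f,g]=\mu\la(1-P)1_Bf,g\ra$. So $S_0$ is self-adjoint, and $[(1-S_0)g,g]=\ell_P(g)$. By Proposition 6.2, $S_0$ has exactly one eigenvalue in $[1,\infty)$, counted with multiplicity, and this eigenvalue is larger than one.

If $S$ is a compact linear operator and $1-S$ is injective, the Leray--Schauder degree of $1-S$ on the unit ball is $(-1)^{n}$, where $n$ is the total algebraic multiplicity of the eigenvalues of $S$ in $(1,\infty)$ \cite[Section 8]{De}. The degree is thus $-1$ for $\sigma=0$ and $1$ for $\sigma=\infty$. By homotopy invariance, $S_{\sigma}\chi=\chi$ for some $0<\sigma<\infty$ and some $\chi\neq0$.

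This equation means that $\chi=Gv$ with $v=mR_{\sigma}\chi$. Since $\chi\in H^{1}$, we have $v=(\sigma+D)^{-1}mD\chi$. Hence $v$ belongs to the domain of $D$, and $Av=\sigma v$ by (6.1).
\end{proof}

\subsection{Nonlinear growth}

By (1.5),
\[
A=-D-\partial_1G-\cK,\qquad\cK v=u[v]\cdot\nabla\omega_M.
\]
The operator $D+\partial_1G$ is skew-adjoint. The operator $\cK$ is compact on $L^{2}$, since $\nabla\omega_M$ is bounded and decays at infinity. By Duhamel's formula, $e^{tA}$ is a compact perturbation of a unitary operator.

We apply the theory of quasi-compact semigroups \cite[Section V.3]{EN}. For every $\gamma>0$, the spectrum of $A$ in $\{\operatorname{Re}z\geq\gamma\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. We call $\gamma$ admissible if none of them has real part $\gamma$. In this case, their spectral projection $\Pi_{\gamma}$ satisfies
\begin{equation*}
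\|e^{tA}(1-\Pi_{\gamma})\|\leq C_0e^{\gamma t},\qquad\|e^{-tA}\Pi_{\gamma}\|\leq C_0e^{-\gamma't},\qquad t\geq0,
\tag{6.4}
\end{equation*}
for some $C_0\geq1$ and $\gamma'>\gamma$. The projection $\Pi_{\gamma}$ has finite rank, preserves real functions and commutes with the reflection in $x_2$. Differentiating $U\cdot\nabla q_M=0$, we find $A\partial_i\omega_M=0$. Hence $\Pi_{\gamma}\partial_i\omega_M=0$ for $i=1,2$.

For a weak solution $\zeta$, the perturbation $v(x,t)=\zeta(x+cte_1,t)-\omega_M(x)$ solves
\begin{equation*}
\partial_tv+\dv\big((U+u[v])v\big)=-\partial_1Gv-\cK v.
\tag{6.5}
\end{equation*}
Lemma 5.1 and Gr\"onwall's inequality yield
\begin{equation*}
\|v(t)\|\leq\|v(0)\|+\int_0^{t}\|\cK v\|\dd s,\qquad\|v(t)\|\leq e^{\|\cK\|t}\|v(0)\|.
\tag{6.6}
\end{equation*}
The same bounds hold for weakly continuous distributional solutions of $\partial_tv=Av$, which are therefore unique. Thanks to the first inequality in (6.6), it suffices to compare the linear and nonlinear flows after applying compact operators.

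\begin{lem}
Let $\gamma$ be admissible and $T>0$. There exists $\delta>0$ such that every weakly continuous solution of (6.5) with $\|v(0)\|\leq\delta$ satisfies
\[
\big\|\Pi_{\gamma}\big(v(T)-e^{TA}v(0)\big)\big\|+\int_0^{T}\big\|\cK\big(v(t)-e^{tA}v(0)\big)\big\|\dd t\leq\|v(0)\|.
\]
\end{lem}

\begin{proof}
Suppose that the inequality fails for solutions $v_n$ with $\delta_n=\|v_n(0)\|\to0$. By (6.6), $\delta_n>0$, and $z_n=v_n/\delta_n$ is bounded in $L^{\infty}(0,T;L^{2})$. It solves
\[
\partial_tz_n=Az_n-\delta_n\dv(u[z_n]z_n)
\]
in the sense of distributions, where $u[z_n]z_n$ is bounded in $L^{\infty}(0,T;L^{1})$. For each test function $g$, the functions $\la z_n(t),g\ra$ are thus uniformly Lipschitz. Along a subsequence, $z_n(t)\rightharpoonup z(t)$ for all $t\in[0,T]$, and $z$ is a weakly continuous solution of $\partial_tz=Az$. By uniqueness, $z(t)=e^{tA}z(0)$. Hence $z_n(t)-e^{tA}z_n(0)\rightharpoonup0$ for every $t$. By the compactness of $\Pi_{\gamma}$ and $\cK$ and by dominated convergence, the left-hand side for $v_n$ is $o(\delta_n)$. This is a contradiction.
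\end{proof}

\begin{prop}
Let $\gamma$ be admissible, and let $v_0\in L^{2}$ satisfy $\Pi_{\gamma}v_0\neq0$. Then the conclusion of Theorem 1.2 (ii) holds for $v_0$.
\end{prop}

\begin{proof}
We set $C_1=1+C_0\|\cK\|/\gamma'$ and $\Gamma=\max\{2C_1,\|v_0\|/\|\Pi_{\gamma}v_0\|\}$. The cone
\[
\mathcal{C}=\{v\in L^{2}\mid\|v\|\leq\Gamma\|\Pi_{\gamma}v\|\}
\]
contains $v_0$. Since $\gamma'>\gamma$, we can fix $T$ so large that
\[
\left(2+\gamma^{-1}C_0\|\cK\|e^{\gamma T}\right)\Gamma C_0e^{-\gamma'T}\leq1,\qquad C_0e^{-\gamma'T}\leq\frac14.
\]
Let $\delta$ be given by Lemma 6.4.

\medskip
\noindent
\textit{Step 1. Growth in the cone.}
Suppose that $v(0)\in\mathcal{C}$ and $\|v(0)\|\leq\delta$. Let $\alpha=\|e^{TA}\Pi_{\gamma}v(0)\|$. By (6.4),
\[
\|\Pi_{\gamma}v(0)\|\leq C_0e^{-\gamma'T}\alpha\leq\frac{\alpha}{4},\qquad\|v(0)\|\leq\Gamma C_0e^{-\gamma'T}\alpha\leq\frac{\alpha}{2},
\]
and $\|e^{tA}v(0)\|\leq C_0e^{-\gamma'(T-t)}\alpha+C_0e^{\gamma t}\|v(0)\|$ for $0\leq t\leq T$. Lemma 6.4 and (6.6) then give
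\begin{align*}
\|\Pi_{\gamma}v(T)\|&\geq\alpha-\|v(0)\|\geq\frac{\alpha}{2},\\
\|v(T)\|&\leq\left(2+\gamma^{-1}C_0\|\cK\|e^{\gamma T}\right)\|v(0)\|+(C_1-1)\alpha\leq C_1\alpha.
\end{align*}
Thus $v(T)\in\mathcal{C}$ and $\|\Pi_{\gamma}v(T)\|\geq2\|\Pi_{\gamma}v(0)\|$.

\medskip
\noindent
\textit{Step 2. The cone is transversal to the orbit.}
We claim that there exists $\delta_1\in(0,\delta]$ such that
\[
\dist(\omega_M+v,\cO)\geq\delta_1\|v\|\qquad\textrm{for}\ v\in\mathcal{C},\ \|v\|\leq\delta_1.
\]
Otherwise there exist non-zero $v_n\in\mathcal{C}$ and $y_n\in\R^{2}$ such that $v_n\to0$ and
\[
v_n=\omega_M(\cdot+y_n)-\omega_M+o(\|v_n\|).
\]
Then $y_n\to0$, and $v_n=y_n\cdot\nabla\omega_M+o(|y_n|+\|v_n\|)$. Since $\partial_1\omega_M$ and $\partial_2\omega_M$ are linearly independent, $|y_n|=O(\|v_n\|)$. Applying $\Pi_{\gamma}$, we get $\Pi_{\gamma}v_n=o(\|v_n\|)$, contrary to $v_n\in\mathcal{C}$.

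\medskip
\noindent
\textit{Step 3. Escape.}
Let $\delta_2=e^{-\|\cK\|T}\delta_1$, and let $v(0)=\varepsilon v_0$ with $\varepsilon\|v_0\|\leq\delta_2$. As long as $\|v(nT)\|\leq\delta_2$, Step 1 applies on $[nT,(n+1)T]$, and $\|\Pi_{\gamma}v\|$ at least doubles. So there is a first integer $n$ with $\|v(nT)\|>\delta_2$, and $n\leq C|\log\varepsilon|$ for small $\varepsilon$. At this time $v(nT)\in\mathcal{C}$, and $\|v(nT)\|\leq\delta_1$ by (6.6). Step 2 gives $\dist(\zeta(nT),\cO)\geq\delta_1\delta_2$.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
Let $\sigma$ be given by Proposition 6.3. We take an admissible $\gamma\in(0,\sigma)$ and denote by $Y\neq\{0\}$ the space of real functions in the range of $\Pi_{\gamma}$. It is the direct sum of its odd and even parts.

Suppose that $Y$ contains an odd function $v_0\neq0$. By Proposition 5.2, there are odd weak solutions with the data $\omega_M+\varepsilon v_0$. For these solutions, Proposition 6.5 contradicts Theorem 1.1 when $\varepsilon$ is small. Hence $Y$ consists of even functions.

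Let $v\in Y$. Since $A$ is invertible on $Y$, (6.1) shows that $v$ is in the range of $D$. Thus $Pv=0$. The operator $Dm$ is skew-adjoint, so $\la\cL z,Az\ra=0$ for all $z\in Y$. Hence $Q(e^{tA}v)$ is constant in $t$. Letting $t\to-\infty$, we get $Q(v)=0$. For $\chi=Gv$, (5.3) now yields
\[
0=Q(v)\geq\ell(\chi)+\|Pm^{-1/2}(v-m\chi)\|^{2}=\ell_P(\chi).
\]
So $\ell_P\leq0$ on $GY\subset\He$, and $\dim Y=1$ by Proposition 6.2. Since $\gamma$ can be arbitrarily small, (i) follows, with $\Pi=\Pi_{\gamma}$. The assertion (ii) is then Proposition 6.5.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} K. Abe and K. Choi, Stability of Lamb dipoles, \textit{Arch. Ration. Mech. Anal.} 244 (2022), 877--917; arXiv:1911.01795.

\bibitem{ACJ} K. Abe, K. Choi and I.-J. Jeong, Stability of Lamb dipoles for odd-symmetric and non-negative initial disturbances without the finite mass condition, arXiv:2510.00539.

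\bibitem{ACJQ} K. Abe, K. Choi, I.-J. Jeong and G. Qin, Lamb dipole stability without sign condition, arXiv:2609.33578.

\bibitem{Ar} V. I. Arnold, Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits, \textit{Ann. Inst. Fourier} 16 (1966), 319--361.

\bibitem{Bu} G. R. Burton, Uniqueness for the circular vortex-pair in a uniform flow, \textit{Proc. Roy. Soc. London Ser. A} 452 (1996), 2343--2350.

\bibitem{BNL} G. R. Burton, H. J. Nussenzveig Lopes and M. C. Lopes Filho, Nonlinear stability for steady vortex pairs, \textit{Comm. Math. Phys.} 324 (2013), 445--463.

\bibitem{DSB} J. Davies, G. G. Sutyrin and P. Berloff, On the spontaneous symmetry breaking of eastward propagating dipoles, \textit{Phys. Fluids} 35 (2023), 041707.

\bibitem{De} K. Deimling, \textit{Nonlinear Functional Analysis}, Springer, 1985.

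\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \textit{Invent. Math.} 98 (1989), 511--547.

\bibitem{EN} K.-J. Engel and R. Nagel, \textit{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss, Stability theory of solitary waves in the presence of symmetry, I, \textit{J. Funct. Anal.} 74 (1987), 160--197.

\bibitem{HM} A. Hasegawa and K. Mima, Pseudo-three-dimensional turbulence in magnetized nonuniform plasma, \textit{Phys. Fluids} 21 (1978), 87--92.

\bibitem{LS} E. W. Laedke and K. H. Spatschek, Two-dimensional drift vortices and their stability, \textit{Phys. Fluids} 29 (1986), 133--142.

\bibitem{LQZ} S. Lai, G. Qin and W. Zhan, Existence and stability of the Lamb dipoles for the quasi-geostrophic shallow-water equations, arXiv:2206.02174.

\bibitem{LR} V. D. Larichev and G. M. Reznik, On two-dimensional solitary Rossby waves, \textit{Dokl. Akad. Nauk SSSR} 231 (1976), 1077--1079.

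\bibitem{LSZ} Z. Li, P. Song and T. Zhou, On the stability of Lamb--Chaplygin dipole for the 2D Euler equation, arXiv:2605.01491.

\bibitem{LL} E. H. Lieb and M. Loss, \textit{Analysis}, 2nd ed., Amer. Math. Soc., 2001.

\bibitem{Lin03} Z. Lin, Instability of some ideal plane flows, \textit{SIAM J. Math. Anal.} 35 (2003), 318--356.

\bibitem{Lin04a} Z. Lin, Some stability and instability criteria for ideal plane flows, \textit{Comm. Math. Phys.} 246 (2004), 87--112.

\bibitem{Lin04b} Z. Lin, Nonlinear instability of ideal plane flows, \textit{Int. Math. Res. Not.} (2004), 2147--2178.

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, I, \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 109--145.

\bibitem{MKT} M. Makino, T. Kamimura and T. Taniuti, Dynamics of two-dimensional solitary vortices in a low-$\beta$ plasma with convective motion, \textit{J. Phys. Soc. Japan} 50 (1981), 980--989.

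\bibitem{Mc} J. C. McWilliams, An application of equivalent modons to atmospheric blocking, \textit{Dyn. Atmos. Oceans} 5 (1980), 43--66.

\bibitem{MH} J. D. Meiss and W. Horton, Solitary drift waves in the presence of magnetic shear, \textit{Phys. Fluids} 26 (1983), 990--997.

\bibitem{NV} F. P. Numero and P. Ventura, Linear stability of the Lamb--Chaplygin dipole, arXiv:2606.09775.

\bibitem{Ny} J. Nycander, Refutation of stability proofs for dipole vortices, \textit{Phys. Fluids A} 4 (1992), 467--476.

\bibitem{SG} H. Sakuma and M. Ghil, Stability of propagating modons for small-amplitude perturbations, \textit{Phys. Fluids A} 3 (1991), 408--414.

\bibitem{Sw} G. E. Swaters, Spectral properties in modon stability theory, \textit{Stud. Appl. Math.} 112 (2004), 235--258.

\bibitem{Wa} G. N. Watson, \textit{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge Univ. Press, 1944.

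\bibitem{We} J. Weidmann, \textit{Spectral Theory of Ordinary Differential Operators}, Lecture Notes in Math. 1258, Springer, 1987.

\bibitem{Ya} J. Yang, Existence and asymptotic behavior in planar vortex theory, \textit{Math. Models Methods Appl. Sci.} 1 (1991), 461--475.

\end{thebibliography}

\end{document}
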